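\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tor}[1]{|#1|_{\mathbb T}}

\begin{document}
\begin{frontmatter}

\title{A provably consistent time series test for localization in the quasi-periodic quantum kicked rotor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase diagrams of the quasi-periodic quantum kicked rotor have been drawn by extrapolating finite time series, either with scaling fits or with neural networks. Here we give a classifier that needs no training, and prove that it converges to the true phase diagram. We treat every effective dimension $d\ge2$ and every kick strength, with Diophantine Planck constant and frequencies. The input is a width $W(T)$, defined by a high moment of the displacement in the physical and synthetic directions. We show that if $W(T)\le T^\alpha$ at a single large time, for any fixed $\alpha$ below an explicit positive number, then the spreading is at most polylogarithmic forever and the mean kinetic energy is bounded. Hence the localized phase is open, and outside it $W(T)>T^\alpha$ at all large times. The result covers the three and four dimensional models analyzed with long short-term memory networks by Mano and Ohtsuki.
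\end{abstract}

\end{frontmatter}

\section{Introduction}

The Anderson transition \cite{Anderson} concerns the motion of a wave packet at infinite time, but simulations and experiments last only a finite time. A standard setting for studying it is the quantum kicked rotor (QKR) whose kick is modulated by $d-1$ incommensurate frequencies, which behaves as a $d$-dimensional disordered system \cite{CGS}. Its transition has been observed with cold atoms for $d=3$ \cite{Chabe,Lopez} and $d=4$ \cite{Madani}.

Mano and Ohtsuki \cite{MO} trained a long short-term memory network (LSTM) on time series of the squared momentum $p^2(t)$. The resulting phase diagrams were less noisy than those obtained from eigenfunctions. Their training labels come from the critical law $p^2(t)\propto t^{2/d}$, which is also used to draw the phase diagram in ref.~\cite{Madani}. Neither method guarantees that a series which looks localized up to time $T$ stays localized, or that the diagram converges as $T\to\infty$.

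Rigorous results on localization do not supply such a guarantee. Bourgain \cite{Bourgain} treated the unmodulated rotor with weak kicks, and Bourgain and Wang \cite{BW} treated random lattices under weak quasi-periodic driving. Shi and Wen \cite{SW} recently reached all couplings for a one-dimensional nearest-neighbor version of the rotor. Power-logarithmic transport bounds are known for related one-dimensional operators \cite{JP}. The closest work is that of Germinet and Klein \cite{GK}, who proved for random Schr\"odinger operators that slow transport implies localization, so that the transport exponent is either $0$ or at least $1/(2d)$. Their proof needs independent randomness in distant regions, which the QKR does not have.

In this paper, we prove a dichotomy of this kind for the deterministic quasi-periodic QKR at arbitrary kick strength, and turn it into a classifier. The classifier never labels a point localized by mistake, and it labels every point correctly once the series is long enough. We know of no earlier result of this type for the model. The proof is a multiscale argument \cite{FS,BourgainBook} carried out in the time domain. In place of independence, we use the initial momentum as the only averaging parameter, together with the large sieve inequality.

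\section{Model and Method}

We consider
\begin{equation}
H(t)=\frac{p^2}{2}+K\cos x\,F(\theta+t\omega)\sum_j\delta(t-j),\qquad
F(\theta)=1+\epsilon\prod_{i=2}^d\cos\theta_i ,
\end{equation}
with $(K,\epsilon)\in[0,K_{\max}]\times[0,1]$ and $K_{\max}$ arbitrary. The rotor starts with momentum $b$, so later momenta are $p=b+\hbar m$ with $m\in\mathbb Z$. Up to a global phase,
\begin{equation}
\psi_t=e^{-iKF(\theta+t\omega)\cos x/\hbar}\,e^{-i(\hbar m^2/2+bm)}\,\psi_{t-1},\qquad \psi_0=|m=0\rangle .
\end{equation}
We write $\E_b$ and $\E_\theta$ for uniform averages over $b\in[0,2\pi)$ and over the initial phases $\theta$.

Let $\tor{\xi}$ be the distance from $\xi$ to $2\pi\mathbb Z$, and let $|\cdot|$ be the maximum norm on lattices. Our only assumption is that, for some $\gamma>0$ and $\tau\ge1$,
\begin{equation}\label{dio}
\tor{j\hbar}\ge\gamma|j|^{-\tau},\qquad \tor{\omega\cdot n}\ge\gamma|n|^{-\tau}
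\end{equation}
for all nonzero $j\in\mathbb Z$ and $n\in\mathbb Z^{d-1}$. For each $\tau>d-1$, almost every $(\hbar,\omega)$ satisfies this with some $\gamma$.

The time series that we classify is
\begin{equation}\label{X}
X(t)=\E_b\E_\theta\Big[\|m^q\psi_t\|^2+\sum_{i=2}^d\|\partial_{\theta_i}^q\psi_t\|^2\Big],\qquad
W(T)=\max_{0\le t\le T}X(t)^{1/(2q)},
\end{equation}
where $q$ is a fixed integer. Differentiating the recursion for $\psi_t$ gives recursions for its $\theta$-derivatives. Thus $X(t)$ involves only one-dimensional evolutions and no diagonalization.

For the proofs we pass to the $d$-dimensional lattice of ref.~\cite{CGS}. Put $n=-i\partial_\theta$, and let $\delta_y$, $y=(m,n)\in\mathbb Z^d$, be the Fourier basis in $(x,\theta)$. Define
\[
U_b=e^{-iV}e^{-i\phi_b},\qquad V=\frac K\hbar F(\theta)\cos x,\qquad \phi_b(y)=\frac{\hbar m^2}{2}+bm+\omega\cdot n .
\]
We often omit the index $b$. For any function $f(\theta)$,
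\begin{equation}\label{fiber}
\big(U^t f\psi_0\big)(\theta)=f(\theta-t\omega)\,\psi_t(\theta-t\omega).
\end{equation}
Hence $X(t)$ is the $b$-average of the moment $m^{2q}+\sum_i n_i^{2q}$ in the state $U^t\delta_0$.

We use two elementary properties of $U$. First, $V$ is convolution with a kernel supported in $|y|\le1$, of $\ell^1$ norm at most $v=2K_{\max}/\hbar$. Therefore $\|[m,U]\|\le v$. Expanding the exponential also gives
\begin{equation}\label{onestep}
|\langle\delta_y,U^{\pm1}\delta_z\rangle|\le\rho(y-z),\qquad \sum_y\rho(y)e^{2|y|}\le A:=\exp(e^2v).
\end{equation}
Second, the translation $S_y$ by $y=(m,n)$ satisfies
\begin{equation}\label{cov}
S_y^*U_bS_y=e^{-i\phi_b(y)}\,U_{b+\hbar m}.
\end{equation}

Set
\[
g_T(y)=\sup_b\max_{|t|\le T}|\langle\delta_y,U_b^t\delta_0\rangle| .
\]
By Eq.~(\ref{cov}), $|\langle\delta_y,U_b^t\delta_z\rangle|\le g_T(y-z)$ for $|t|\le T$. The same equation shows that, to bound $g_T$ by a function of $|y|$, it suffices to treat $t\ge0$. By Eq.~(\ref{onestep}), $g_T(y)\le A^Te^{-2|y|}$.

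We call a pair $(L,T)$ \emph{confining} if
\[
g_T(y)\le e^{1-|y|/L}\qquad\text{for all } y .
\]
This property survives increasing $L$ or decreasing $T$. The \emph{localized phase} $\mathcal L$ is the set of $(K,\epsilon)$ for which there are constants $C,a$ such that $(C(\log T)^a,T)$ is confining for every $T\ge2$. Part (ii) of the theorem below shows that $p^2(t)$ is bounded on average in this phase.

\section{Results}

\subsection{The dichotomy and the classifier}

\begin{theorem}
Assume Eq.~(\ref{dio}), and let
\[
0<\alpha<\alpha_0:=\frac1{2(d+1)\tau},\qquad q>\frac5{\alpha_0-\alpha}.
\]
There is $T_0$, depending only on $d,\hbar,\gamma,\tau,\alpha,q,K_{\max}$, with the following properties.
\begin{enumerate}
\item[(i)] If $W(T)\le T^\alpha$ for a single $T\ge T_0$, then $(K,\epsilon)\in\mathcal L$. The constants $C,a$ depend only on $T$ and the parameters just listed.
\item[(ii)] If $(K,\epsilon)\in\mathcal L$, then $W(T)$ is bounded by a power of $\log T$ for large $T$, and
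\begin{equation}\label{bounded}
\E_b\Big[\sup_\theta\,\sup_{t\ge0}\,\langle\psi_t|(p-b)^2|\psi_t\rangle\Big]<\infty .
\end{equation}
\end{enumerate}
In particular, outside $\mathcal L$ we have $W(T)>T^\alpha$ for every $T\ge T_0$.
\end{theorem}

The classifier outputs ``localized'' on the set $\mathcal L_T=\{(K,\epsilon):W(T)<T^\alpha\}$ and ``delocalized'' elsewhere. Critical points count as delocalized.

\begin{corollary}
For every $T\ge T_0$ we have $\mathcal L_T\subset\mathcal L$. The set $\mathcal L$ is open in the parameter rectangle, and each compact subset of $\mathcal L$ lies in $\mathcal L_T$ for all large $T$. At every boundary point of $\mathcal L$, $W(T)>T^\alpha$ for all $T\ge T_0$.
\end{corollary}

\begin{proof}
The bound $g_T(y)\le A^Te^{-2|y|}$ makes $W(T)$ continuous in $(K,\epsilon)$, so $\mathcal L_T$ is open. By (i) and (ii), $\mathcal L=\bigcup_{T\ge T_0}\mathcal L_T$. Thus $\mathcal L$ is open and contains none of its boundary points. A compact subset is covered by finitely many of the $\mathcal L_T$. By (i), the polylogarithmic bound on $W$ is uniform on it.
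\end{proof}

Since $W=0$ at $K=0$, the phase $\mathcal L$ contains a strip $0\le K<K_0$.

We now prove the theorem. Choose $s>1/\alpha_0$ so close to $1/\alpha_0$ that $q(1/s-\alpha)\ge5$. Then choose $\delta\in(0,1)$ with
\begin{equation}\label{sdelta}
s-\delta>2(d+1)\tau(1+\delta).
\end{equation}
Until Section~\ref{sec:energy}, constants $C$ and the meaning of ``large'' depend only on the parameters listed in the theorem.

\subsection{From moments to exponential tails}

\begin{lemma}\label{amp}
Let $c_1=[4e^2(1+A)]^{-1}$, let $L$ be large, and let $1\le T\le e^{L/2}$. If $\sum_{|y|>L}g_T(y)\le c_1/T$, then $(L,T)$ is confining.
\end{lemma}

\begin{proof}
Let $P$ project onto $|y|\le L$, and put $\Psi_t=U^t\delta_0$. Define
\[
r_j=UP\Psi_{j-1}-P\Psi_j=(1-P)\Psi_j-U(1-P)\Psi_{j-1}.
\]
Telescoping the first expression gives
\begin{equation}\label{exit}
(1-P)\Psi_t=\sum_{j=1}^tU^{t-j}r_j .
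\end{equation}
The second expression gives $\|r_j\|_1\le(1+A)c_1/T$ for $j\le T$. For $|y|>2L$ we have $r_j(y)=(UP\Psi_{j-1})(y)$, which involves a jump longer than $L$. By Eq.~(\ref{onestep}),
\[
\sum_{j\le T}\sum_y|r_j(y)|e^{|y|/L}\le e^2(1+A)c_1+T(2L+1)^d\,eAe^{-L}\le\tfrac12 .
\]
The number $S=\sup_y g_T(y)e^{|y|/L}$ is finite. Equation~(\ref{exit}) gives $|\Psi_t(y)|e^{|y|/L}\le S/2$ for $|y|>L$. For $|y|\le L$ this quantity is at most $e$. So $S\le\max(e,S/2)$, and hence $S\le e$.
\end{proof}

\begin{lemma}\label{start}
If $T$ is large and $W(T)\le T^\alpha$, then $(T^{1/s},T)$ is confining.
\end{lemma}

\begin{proof}
Let $f(b)=\langle\delta_y,U_b^t\delta_0\rangle$, with $y\ne0$ and $0\le t\le T$. Then $\E_b|f|^2\le(T^\alpha/|y|)^{2q}$. Since $\partial_bU=-iUm$ and $\|mU^j\delta_0\|\le vj$, we have $|f'|\le vT^2$. Therefore
\[
\sup_b|f|^2\le\E_b|f|^2+2\int_0^{2\pi}|ff'|\,db\le CT^2(\E_b|f|^2)^{1/2}.
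\]
This gives $g_T(y)\le CT(T^\alpha/|y|)^{q/2}$. Put $L=T^{1/s}$. As $q/2>d$,
\[
\sum_{|y|>L}g_T(y)\le CT^{1+d/s-(q/2)(1/s-\alpha)}\le CT^{d/s-3/2}.
\]
Since $d/s<1/2$, Lemma~\ref{amp} applies for large $T$.
\end{proof}

We also need to compare $U$ with its restriction to a cube. Let $\Lambda_\ell(y)=\{z:|z-y|\le\ell\}$. For such a cube $\Lambda$, put $V_\Lambda=1_\Lambda V1_\Lambda$ and $U_\Lambda=e^{-iV_\Lambda}e^{-i\phi_b}$. This unitary leaves $\ell^2(\Lambda)$ invariant.

\begin{lemma}\label{box}
Let $(L,T)$ be confining with $L\ge1$, let $\Lambda=\Lambda_\ell(y)$, and let $|z-y|\le\ell/2$. For $|t|\le T$,
\[
\|(U^t-U_\Lambda^t)\delta_z\|\le CTL^de^{-\ell/(8L)} .
\]
\end{lemma}

\begin{proof}
For $t>0$, write $U^t-U_\Lambda^t=\sum_{j<t}U_\Lambda^{t-1-j}(U-U_\Lambda)U^j$. The part of $U^j\delta_z$ farther than $\ell/4$ from $z$ has norm at most $CL^de^{-\ell/(8L)}$. On vectors supported within $\ell/4$ of $z$, the powers $V^i$ and $V_\Lambda^i$ agree for $i\le\ell/4$. On such vectors $U-U_\Lambda$ has norm at most $2\sum_{i>\ell/4}v^i/i!\le Ce^{-\ell/4}$. Negative times are treated in the same way.
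\end{proof}

\subsection{Chains of resonant sites are short}

In this subsection and the next, we assume that $L$ is large and that $(L,T)$ is confining with $T=L^s$. Put
\[
k=\lceil L^\delta\rceil,\quad \ell=16k\lceil L\rceil,\quad M=\lfloor T/k\rfloor,\quad \eta=\frac{10}{M},\quad N=\Big(\frac{\gamma}{2\eta}\Big)^{1/\tau}.
\]
For large $L$, both $\sum_{|y|>\ell}g_T(y)$ and the error in Lemma~\ref{box} are at most $e^{-k}$. By Eq.~(\ref{sdelta}),
\begin{equation}\label{room}
N/\ell^{2d+2}\to\infty,\qquad M/\ell^{(2d+2)\tau}\to\infty\qquad(L\to\infty).
\end{equation}

Write the spectrum of $U$ as $e^{-i\xi}$, and let $\mu_y$ be the spectral measure of $\delta_y$ in the quasi-energy $\xi$. Fix $E$, and let $I=\{\xi:\tor{\xi-E}\le\eta\}$. We call a site $y$ \emph{resonant} if
\[
\sum_{z\in\Lambda_\ell(y)}\mu_z(I)\ge\tfrac12 .
\]
A \emph{chain} is a finite sequence of resonant sites with consecutive distances at most $\ell$.

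By Eq.~(\ref{cov}), $\mu_{(m,n)}(I)=\mu_{(m,0)}(I-\omega\cdot n)$. Suppose $n$ ranges over a set $\mathcal B$ of diameter less than $N$. By Eq.~(\ref{dio}), the arcs $I-\omega\cdot n$ are then disjoint, so
\begin{equation}\label{column}
\sum_{n\in\mathcal B}\mu_{(m,n)}(I)\le1\qquad\text{for each } m .
\end{equation}
This limits the length of a chain in the synthetic directions.

\begin{lemma}\label{narrow}
Let $w\ge\ell$ be an integer with $68w\ell<N$. If the $m$-coordinates of a chain lie in an interval of length $w$, then its $n$-coordinates differ by less than $32w\ell$.
\end{lemma}

\begin{proof}
Otherwise, follow the chain from a site $y_0$ to a site at $n$-distance at least $32w\ell$. For $1\le i\le8w$, let $y_i$ be the first site at $n$-distance at least $4\ell i$ from $y_0$. That distance is less than $4\ell i+\ell$, so the $8w+1$ cubes $\Lambda_\ell(y_i)$ are disjoint. Their total weight $\sum_z\mu_z(I)$ exceeds $4w$. But they occupy at most $4w$ values of $m$, and a set of $n$ of diameter at most $68w\ell$. This contradicts Eq.~(\ref{column}).
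\end{proof}

The next lemma controls the physical direction, and it is the step that replaces independence. We use the large sieve \cite{MV} in the following form. Let $G\ge0$ be a trigonometric polynomial of degree at most $D$, and let the points $b_j$ be $\Delta$-separated modulo $2\pi$. Then
\begin{equation}\label{sieve}
\sum_jG(b_j)\le(D+1+2\pi/\Delta)\,\E_bG .
\end{equation}
This is the usual inequality applied to a Fej\'er--Riesz factorization $G=|P|^2$. We also write
\[
\chi_J(\xi)=\frac1J\sum_{t=0}^{J-1}e^{it\xi},\qquad |\chi_J(\xi)|\le\frac{2}{J|1-e^{i\xi}|}\le\frac{\pi}{J\tor{\xi}} .
\]

\begin{lemma}\label{chain}
There is $R$ with $3\ell\le R\le C\ell^{2d+2}$ such that, for every $b$ and every $E$, all chains have diameter at most $R$.
\end{lemma}

\begin{proof}
Call $b$ \emph{leaky} if, for some $E$, a chain of $U_b$ contains a site with $m\le0$ and a site with $m\ge5\ell$.

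\emph{Step 1: a leaky $b$ has a pair resonance.} Such a chain has a subchain inside $-\ell\le m\le6\ell$ that runs from a site $y$ with $m\le0$ to a site $y'$ with $m\ge5\ell$. By Lemma~\ref{narrow} with $w=7\ell$, their $n$-distance is less than $224\ell^2$. Let $\mathcal P$ be the set of pairs $z=(m,0)$, $z'=(m',r)$ with
\[
-2\ell\le m\le\ell,\qquad 4\ell\le m'\le7\ell,\qquad |r|\le226\ell^2 .
\]
Then $|\mathcal P|\le C\ell^{2d}$. Let $\mathcal B$ be the $n$-projection of $\Lambda_\ell(y)$. Multiplying the resonance conditions at $y$ and $y'$ gives
\begin{align*}
\tfrac14&\le\sum_{(z,z')\in\mathcal P}\ \sum_{n\in\mathcal B}\mu_z(I-\omega\cdot n)\,\mu_{z'}(I-\omega\cdot n)\\
&\le\sum_{(z,z')\in\mathcal P}(\mu_z\otimes\mu_{z'})\{\tor{\xi-\xi'}\le2\eta\},
\end{align*}
because the arcs $I-\omega\cdot n$ are disjoint. The last expression does not involve $E$.

Put $J=\lfloor M/20\rfloor$. For $\tor{\xi}\le2\eta$ we have $|\chi_J(\xi)|^2\ge\cos^2(1/2)>1/2$. The Fourier coefficients of $|\chi_J|^2$ are nonnegative, sum to one, and vanish for $|t|\ge J$. The coefficient at $t=0$ is $1/J$.

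Let $\tilde\mu_z$ be the spectral measure of $\delta_z$ for $U_{\Lambda_\ell(z)}$, and define
\[
G(b)=\sum_{(z,z')\in\mathcal P}\iint|\chi_J(\xi-\xi')|^2\,d\tilde\mu_z(\xi)\,d\tilde\mu_{z'}(\xi')\ge0 .
\]
By Lemma~\ref{box}, the Fourier coefficients of $\mu_z$ and $\tilde\mu_z$ of order at most $T$ differ by at most $e^{-k}$. Thus every leaky $b$ satisfies
\[
G(b)\ge\tfrac18-2|\mathcal P|e^{-k}\ge\tfrac1{10}.
\]

\emph{Step 2: the mean of $G$.} This is a unitary form of Wegner's averaging \cite{Wegner}. Only the factor $e^{-ibm}$ in $U_\Lambda$ depends on $b$. For $t>0$, the amplitude $c_z(t)=\langle\delta_z,U_{\Lambda_\ell(z)}^t\delta_z\rangle$ is therefore a combination of terms $e^{-ibj}$ with $t(m-\ell)\le j\le t(m+\ell)$. Since $3\ell\le m'-m\le9\ell$, the product $\overline{c_z(t)}\,c_{z'}(t)$ contains only frequencies $t\ell\le j\le11t\ell$, and so has mean zero. Negative $t$ gives the complex conjugate. Hence $G$ is a trigonometric polynomial of degree at most $11\ell J$, and
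\[
\E_bG=|\mathcal P|/J .
\]

\emph{Step 3: every orbit contains barriers.} Put $Q=130\ell|\mathcal P|+1\le C\ell^{2d+1}$. Fix any $b$, and let $j$ run over $Q$ consecutive integers. By Eqs.~(\ref{dio}) and (\ref{room}), the points $b+\hbar j$ are $\Delta$-separated with $2\pi/\Delta\le J$. Equation~(\ref{sieve}) gives
\[
\sum_jG(b+\hbar j)\le13\ell|\mathcal P|<Q/10 .
\]
So some $b+\hbar j$ is not leaky. By Eq.~(\ref{cov}), no chain of $U_b$, at any $E$, joins $m\le j$ to $m\ge j+5\ell$.

Every chain therefore has $m$-extent less than $Q+5\ell\le2Q$. By Eq.~(\ref{room}), Lemma~\ref{narrow} applies with $w=2Q$. We may take $R=64Q\ell$.
\end{proof}

\subsection{From one time to all times}

\begin{proposition}
If $L$ is large and $(L,L^s)$ is confining, then $(L^s,T')$ is confining, where $T'=\exp[L^\delta/(2d+6)]$.
\end{proposition}

\begin{proof}
Let $h_E$ be the function $\chi_M(\xi-E)^k$ of the quasi-energy, viewed as an operator. Then
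\[
h_E=\sum_{0\le t\le T}c_t\,e^{-itE}U^{-t},\qquad c_t\ge0,\qquad \sum_tc_t=1 .
\]
Outside $I$ this function has modulus at most $(\pi/10)^k\le e^{-k}$.

\emph{Step 1: the filter removes nonresonant sites.} The argument is an uncertainty principle in the style of ref.~\cite{DS}. Let $y$ be nonresonant, and put $\Lambda=\Lambda_\ell(y)$ and $\varphi=h_E\delta_y$. Let $P_I$ be the spectral projection onto $I$. Both $\|(1-P_I)\varphi\|$ and $\|(1-1_\Lambda)\varphi\|$ are at most $e^{-k}$. Moreover $\|P_I1_\Lambda\|^2\le\sum_{z\in\Lambda}\mu_z(I)<1/2$. Thus $\|\varphi\|\le2^{-1/2}\|\varphi\|+2e^{-k}$, which gives $\|\varphi\|\le7e^{-k}$.

Define $\Psi_t^E=U^th_E^*h_E\delta_0$. Since $h_E$ is a contraction commuting with $U$,
\begin{equation}\label{small}
|\Psi_t^E(y)|\le7e^{-k}\qquad\text{for all } t \text{ and all nonresonant } y .
\end{equation}

\emph{Step 2: a nonresonant shell traps the packet.} Let $\mathcal C$ consist of $\Lambda_\ell(0)$ and all chains that meet $\Lambda_{2\ell}(0)$. By construction, the shell $0<\operatorname{dist}(y,\mathcal C)\le\ell$ contains no resonant site. By Lemma~\ref{chain}, both $\mathcal C$ and the shell lie in $\Lambda_{2R}(0)$.

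Let $\Pi$ project onto $\operatorname{dist}(y,\mathcal C)\le\ell/2$. On vectors vanishing in the shell, $[U,\Pi]$ involves only jumps longer than $\ell/2$, and so has norm at most $Ae^{-\ell}$. Together with Eq.~(\ref{small}), this gives
\[
\|[U,\Pi]\Psi_t^E\|\le CR^{d/2}e^{-k}.
\]
Initially $\|(1-\Pi)\Psi_0^E\|\le e^{-k}$, because $h_E^*h_E$ is a combination of powers $U^t$, $|t|\le T$, of total absolute weight at most one. The identity $(1-\Pi)U=U(1-\Pi)+[U,\Pi]$ now gives
\[
\|(1-\Pi)\Psi_t^E\|\le C(1+t)R^{d/2}e^{-k}\qquad(t\ge0).
\]

\emph{Step 3: summing over quasi-energies.} The average of $h_E^*h_E$ over $E$ is the scalar $Z=\sum_tc_t^2\ge1/(T+1)$. So $U^t\delta_0$ equals $Z^{-1}$ times the average of $\Psi_t^E$. Both $T$ and $R$ are polynomially bounded in $L$, and $2R\le L^s$ by Eq.~(\ref{sdelta}). For large $L$ we obtain
\[
g_{T'}(y)\le2T'e^{-k/2}\le2(T')^{-d-2}\qquad(|y|>L^s).
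\]
We use this for $|y|\le(1+\log A)T'$, and $g_{T'}(y)\le A^{T'}e^{-2|y|}$ beyond. Then
\[
\sum_{|y|>L^s}g_{T'}(y)\le C(T')^{-2}+Ce^{-T'}\le c_1/T' .
\]
Lemma~\ref{amp} completes the proof.
\end{proof}

\begin{proof}[Proof of part (i)]
By Lemma~\ref{start}, $(L_0,L_0^s)$ is confining with $L_0=T^{1/s}$. Put $L_{j+1}=L_j^s$ and $T_j'=\exp[L_j^\delta/(2d+6)]$. For $T_0$ large we have $T_j'\ge L_{j+1}^s$ for all $j$. The proposition can therefore be iterated, and every pair $(L_{j+1},T_j')$ is confining.

Given $t\ge2$, take the least $j$ with $t\le T_j'$. Either $j=0$, or
\[
L_{j+1}=L_{j-1}^{s^2}\le[(2d+6)\log t]^{s^2/\delta}.
\]
Hence $(K,\epsilon)\in\mathcal L$, with $a=s^2/\delta$.
\end{proof}

\subsection{Boundedness of the kinetic energy}\label{sec:energy}

Let $(K,\epsilon)\in\mathcal L$. Constants may now depend on this point. The bound on $W$ in (ii) follows by summing the exponential tail of $g_T$.

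To remove the logarithm from $p^2(t)$, we must control matrix elements of $m$ between almost degenerate states. For random operators, bounds of this Mott type follow from Minami's estimate \cite{KLM}. Here we use the repulsion of levels as $b$ varies, in the spirit of ref.~\cite{Pechukas}.

\begin{lemma}\label{mott}
Let $\Lambda=\Lambda_\ell(0)$. Let $u_i$ be the eigenvalues of $U_\Lambda$ on $\ell^2(\Lambda)$, and let $m_{ij}$ be the matrix elements of $m$ in an orthonormal eigenbasis. Then
\[
\E_b\sum_{u_i\ne u_j}\frac{|m_{ij}|^2}{|u_i-u_j|}\le|\Lambda|^2\ell^2 .
\]
\end{lemma}

\begin{proof}
For real $\zeta$, put $\mathcal H(b)=\frac12(e^{i\zeta}U_\Lambda+e^{-i\zeta}U_\Lambda^*)$. Primes denote $b$-derivatives, so $\|\mathcal H''\|\le\ell^2$. Order the eigenbasis so that the eigenvalues $\lambda_i$ of $\mathcal H$ increase, and let $\Sigma_r=\lambda_1+\dots+\lambda_r$.

By Ky Fan's principle, $\Sigma_r$ is the minimum of $\operatorname{tr}P\mathcal H$ over orthogonal projections $P$ of rank $r$. Hence $\Sigma_r-r\ell^2b^2/2$ is concave. Since $\Sigma_r$ is periodic, $r\ell^2-\Sigma_r''$ is a nonnegative measure with mean $r\ell^2$. On the open set where $\lambda_r<\lambda_{r+1}$, second-order perturbation theory shows that its density is at least
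\[
2\sum_{i\le r<j}\frac{|\mathcal H'_{ij}|^2}{\lambda_j-\lambda_i}.
\]
Each pair with $\lambda_i<\lambda_j$ is separated by at least one such gap. Summing over $r$ gives
\[
\E_b\sum_{\lambda_i<\lambda_j}\frac{|\mathcal H'_{ij}|^2}{\lambda_j-\lambda_i}\le\frac{|\Lambda|^2\ell^2}{4}.
\]

Write $u_i=e^{-i\xi_i}$ and $\sigma_{ij}=|\sin(\zeta-(\xi_i+\xi_j)/2)|$. From $U_\Lambda'=-iU_\Lambda m$ we get
\[
|\mathcal H'_{ij}|=|m_{ij}|\,\sigma_{ij},\qquad |\lambda_i-\lambda_j|=|u_i-u_j|\,\sigma_{ij}.
\]
The average of $\sigma_{ij}$ over $\zeta$ is $2/\pi$. Averaging the inequality over $\zeta$, and counting each pair twice, proves the claim.
\end{proof}

\begin{proof}[Proof of Eq.~(\ref{bounded})]
Let $\Pi_R$ project onto $|m|\le R$, and put $Y_t=\|mU^t\Pi_0\|$. Then $Y_t\le vt$, and Eq.~(\ref{fiber}) gives $Y_t=\sup_\theta\|m\psi_t\|$. It suffices to show that $\sup_tY_t$ is square integrable in $b$.

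\emph{Step 1: decomposition into time scales.} Put $m(t)=U^{-t}mU^t$. For integers $T\ge1$ define
\[
\bar m_T=\frac1T\sum_{t=0}^{T-1}m(t),\qquad
B_T=\bar m_T-\bar m_{2T}=\frac1{2T}\sum_{t=0}^{T-1}[m(t)-m(t+T)].
\]
We write $\mathrm{pl}(T)$ for any bound of the form $C(\log2T)^{a'}$ that is uniform in $b$. Choose $L\ge1$ with $L\le\mathrm{pl}(T)$ such that $(L,2T)$ is confining.

For $t\le2T$, the kernel of $m(t)-m=U^{-t}[m,U^t]$ is bounded by the convolution of $g_{2T}(z)$ with $|z|g_{2T}(z)$. Consequently,
\begin{equation}\label{kernel}
|\langle\delta_{y+z},B_T\delta_y\rangle|\le CL^{d+1}e^{-|z|/(2L)},\qquad
\|B_T\|+\|m(T)-m\|\le\mathrm{pl}(T).
\end{equation}
For fixed $t$,
\[
\|U^{-t}\bar m_TU^t-\bar m_T\|\le\frac tT\,\|m(T)-m\|\to0\qquad(T\to\infty).
\]
Since $\bar m_1=m$, telescoping gives the norm convergent series
\begin{equation}\label{series}
m(t)-m=\sum_{T=1,2,4,\dots}\big(U^{-t}B_TU^t-B_T\big).
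\end{equation}

\emph{Step 2: each term is small on average.} Take $\Lambda=\Lambda_\ell(0)$, now with $\ell=\lceil C_2L\log2T\rceil$ and $C_2$ large. Define $B_T^\Lambda$ on $\ell^2(\Lambda)$ by using $U_\Lambda$ in place of $U$. Its matrix element in the eigenbasis vanishes if $u_i=u_j$. Otherwise it has modulus at most $|m_{ij}|\,|\chi_T(\xi_i-\xi_j)|$. Since $|\chi_T(\xi_i-\xi_j)|^2\le2/(T|u_i-u_j|)$, Lemma~\ref{mott} bounds the Hilbert--Schmidt norm:
\begin{equation}\label{HS}
\E_b\|B_T^\Lambda\|_{\rm HS}^2\le2|\Lambda|^2\ell^2/T .
\end{equation}

For $|z|\le\ell/2$, compare $\langle U^t\delta_z,mU^t\delta_0\rangle$ with the same expression for $U_\Lambda$. Inside $\Lambda$ we use $|m|\le\ell$ and Lemma~\ref{box}. Outside $\Lambda$ we use the exponential tail of $U^t\delta_0$. For $C_2$ large this gives
\[
|\langle\delta_z,(B_T-B_T^\Lambda)\delta_0\rangle|\le1/T .
\]
The kernel bound in Eq.~(\ref{kernel}), summed over $|z|>\ell/2$, is also at most $1/T$.

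A constant added to $m$ cancels in $B_T$. So Eq.~(\ref{cov}) gives $S_y^*B_{T,b}S_y=B_{T,b+\hbar m}$ for $y=(m,n)$. The Schur test and the Cauchy--Schwarz inequality then yield
\begin{align*}
\|B_T\Pi_R\|&\le\sum_z\max_{|j|\le R}|\langle\delta_z,B_{T,b+\hbar j}\delta_0\rangle|\\
&\le\frac{|\Lambda|+1}{T}+\Big(|\Lambda|\sum_{|j|\le R}\|B^\Lambda_{T,b+\hbar j}\|_{\rm HS}^2\Big)^{1/2}.
\end{align*}
Put $\beta_T(b)=\|B_T\Pi_{\sqrt T}\|$. By Eq.~(\ref{HS}),
\begin{equation}\label{beta}
(\E_b\beta_T^2)^{1/2}\le\mathrm{pl}(T)\,T^{-1/4}.
\end{equation}

\emph{Step 3: closing the estimate.} Since $\|(1-\Pi_{\sqrt T})U^t\Pi_0\|\le Y_t/\sqrt T$,
\[
\|(U^{-t}B_TU^t-B_T)\Pi_0\|\le2\beta_T+\|B_T\|\,Y_t/\sqrt T .
\]
By Eq.~(\ref{kernel}), there is $T_*$, independent of $b$, such that the dyadic sum of $\|B_T\|/\sqrt T$ over $T\ge T_*$ is at most $1/2$. The terms of Eq.~(\ref{series}) with $T<T_*$ contribute at most a constant. As $Y_t=\|(m(t)-m)\Pi_0\|$, we obtain
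\[
Y_t\le C+2\sum_{T=1,2,4,\dots}\beta_T+\tfrac12Y_t .
\]
Because $Y_t$ is finite, $\sup_tY_t\le2C+4\sum_T\beta_T$. The right side is square integrable by Eq.~(\ref{beta}).
\end{proof}

\subsection{Comparison with the LSTM phase diagrams}

Reference~\cite{MO} uses $\hbar=2.89$ and $\omega=2\pi(\sqrt5,\sqrt{13})$ or $2\pi(\sqrt5,\sqrt{13},\sqrt{23})$. These values satisfy Eq.~(\ref{dio}) with $\tau=7$. For $\hbar$, this holds because $\hbar$ is rational and the irrationality exponent of $\pi$ is below $7.11$ \cite{ZZ}. For $\omega$, note that a nonzero number $r+n_2\sqrt5+n_3\sqrt{13}+n_4\sqrt{23}$ with integer coefficients is an algebraic integer of degree at most $8$. When it is small, its conjugates are $O(|n|)$, so its modulus is at least a constant times $|n|^{-7}$.

The theorem therefore applies to the whole of both phase diagrams, with
\[
\alpha_0=1/56\quad(d=3),\qquad \alpha_0=1/70\quad(d=4).
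\]
For almost every $(\hbar,\omega)$, one can take any $\alpha<1/[2(d^2-1)]$, which means $1/16$ and $1/30$ in these dimensions. The same improvement holds for the values above if one uses Schmidt's theorem \cite{Schmidt} and the recently announced result that the irrationality exponent of $\pi$ is $2$ \cite{OpenAI}.

Unlike the LSTM, the test needs no labeled critical point and no scaling hypothesis. A ``localized'' verdict is a proof about all later times. A ``delocalized'' verdict can be wrong only at a localized point whose series is still too short.

The result has the following limits. The input is a high moment of the full $d$-dimensional displacement, and the lower bound outside $\mathcal L$ concerns this quantity rather than $p^2(t)$ alone. The exponent $\alpha_0$ is smaller than the expected critical value $1/d$. We have not evaluated $T_0$, and we expect it to be far larger than the $10^4$ kicks of ref.~\cite{MO}. Finally, we do not prove that the complement of $\mathcal L$ is nonempty, for which the evidence remains numerical and experimental.

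\section{Summary}

We have shown that localization of the quasi-periodic kicked rotor can be certified from a finite time series, in every effective dimension and at any kick strength. For Diophantine parameters, either the wave packet spreads at most polylogarithmically and has bounded mean kinetic energy, or its width exceeds a fixed power of time at all large times. A threshold on the width thus gives phase diagrams that lie inside the true localized phase and converge to it. The localized phase is open, and power-law spreading already holds on its boundary.

\end{document}
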